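\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cov}{\vartriangleleft}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{rmk}[subsection]{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}
\newcommand{\proof}{{\noindent\bf Proof. }}
\newcommand{\enproof}{$\Box$\medskip}

\begin{document}
\title{On the triviality of set-presented De Morgan spaces\\
under the uniformity principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G.~Curi showed that no extension of constructive set theory or type theory
compatible with the generalised uniformity principle can prove a non-trivial
Boolean formal space to be set-presented. He obtained the same result for
De Morgan spaces under a decidability hypothesis. We prove both statements by
a single short and direct argument, which does not need that hypothesis.
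\end{abstract}

\noindent\textit{Key words}: Formal spaces, set-presentations, De Morgan law,
uniformity principle, constructive set theory and type theory.

\medskip
\noindent\textit{MSC (2010)}: 03F50, 06D22, 54A35.

\section{{\normalsize Introduction}}

Formal spaces are the form that locales take in predicative systems such as
constructive set theory (CZF) and constructive type theory (CTT). Much of their
theory is developed for \emph{set-presented} spaces, in which the covers of a
basic open are determined by a set-indexed family of them. With powersets every
space is set-presented, and one would like to know how much this condition
excludes when powersets are not available.

Coquand, Sambin, Smith and Valentini \cite{CSSV} used a uniformity principle to
exhibit a space for which CTT cannot provide a set-presentation. Gambino
\cite{Gambino} showed by a different method that CZF cannot provide one for the
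double-negation space; an earlier result of this kind is due to Grayson
\cite{Grayson}. Curi \cite[Theorem 4.4]{Curi} then proved a general theorem. Let
T be any extension of CZF or CTT that is consistent with the generalised
uniformity principle GUP, and let $S$ be a non-trivial formal space that is
either
\begin{itemize}
\item[$i.$] Boolean, or
\item[$ii.$] De Morgan, with $x\cov\emptyset$ decidable for $x$ in its base.
\end{itemize}
Then T cannot prove $S$ to be set-presented. The theorem applies, for instance,
to the least dense subspace of every non-trivial space.

In this note we give a simpler proof. As in \cite{CSSV,Curi}, we first use GUP
to find one cover of the presentation that is contained in all the covers of a
family indexed by truth values. Curi goes on to argue, separately for $i$ and
$ii$, that a non-null element of this cover would imply a law of classical logic
that GUP refutes. We instead apply GUP to the statement that an element belongs
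to the covers of the family, and find at once that the element is null. The
passage through laws of logic, the division into cases and the decidability
hypothesis all disappear, as does the preliminary adjunction of a top element to
the base.

Sections \ref{prel} and \ref{unif} fix the definitions and the form of GUP that
we use. The proof is in Section \ref{main}, where it is also compared with the
original one. Its reading in type theory is explained in the Appendix.

\section{{\normalsize Preliminaries}}\label{prel}

We work in CZF \cite{AR}; for CTT see \cite{NPS}. A \emph{formal space} consists
of a set $S$ and a relation $\cov$ between its elements and its subsets such that
\begin{itemize}
\item[$i.$] if $a\in U$, then $a\cov U$;
\item[$ii.$] if $a\cov U$ and $U\cov V$, then $a\cov V$;
\item[$iii.$] if $a\cov U$ and $a\cov V$, then $a\cov U\downarrow V$.
\end{itemize}
Here $U\cov V$ abbreviates $(\forall u\in U)\,u\cov V$, and $U\downarrow V$
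consists of those $d\in S$ with $d\cov\{u\}$ and $d\cov\{v\}$ for some $u\in U$,
$v\in V$. In CZF one also asks that $\{a\in S:a\cov U\}$ be a set for each $U$.
By Replacement and Restricted Separation, $U\downarrow V$ and the
\emph{pseudocomplement}
\[U^*\equiv\{x\in S:\{x\}\downarrow U\cov\emptyset\}\]
are then sets.

An element $x$ is \emph{null} if $x\cov\emptyset$. Since
$x\in\{x\}\downarrow S$, every element of $S^*$ is null. Since
$\{x\}\downarrow\emptyset$ is empty, $\emptyset^*=S$. Hence
\begin{equation}\label{null}
\emptyset^{**}=S^*\cov\emptyset .
\end{equation}

The space is \emph{trivial} if $S\cov\emptyset$, and \emph{non-trivial} if
$\neg(S\cov\emptyset)$. It is \emph{Boolean} if $S\cov U^*\cup U$ for every
$U\subseteq S$, and \emph{De Morgan} if $S\cov U^*\cup U^{**}$ for every
$U\subseteq S$. Boolean spaces are De Morgan, because $U\subseteq U^{**}$.
Indeed, if $u\in U$ and $d\in\{u\}\downarrow U^*$, then $d\in\{v\}\downarrow U$
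for some $v\in U^*$, so $d$ is null.

A \emph{set-presentation} of $S$ is given by a family of sets $I(a)$, for
$a\in S$, and a family of subsets $C(a,i)\subseteq S$, for $i\in I(a)$, such that
for all $a$ and $U$
\[a\cov U\iff(\exists i\in I(a))\ C(a,i)\subseteq U .\]
Taking $U=C(a,i)$ shows that $a\cov C(a,i)$. In CTT, and in CZF with the regular
extension axiom REA, the set-presented spaces are exactly the inductively
generated ones \cite{CSSV,Aczel}. Over these systems the results below can
therefore be stated with either term.

\section{{\normalsize Uniformity principles}}\label{unif}

The generalised uniformity principle GUP extends a principle of Troelstra
\cite{TvD}. It is the scheme
\[(\forall t)(\exists i\in I)\,\varphi(t,i)\to(\exists i\in I)(\forall t)\,\varphi(t,i),\]
where $I$ is any set and $\varphi$ is any formula, possibly with parameters. We
say that a theory is a \emph{GUP-compatible setting} if it extends CZF or CTT and
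remains consistent when GUP is added. An example is CZF together with REA, the
presentation axiom and full separation (van den Berg and Moerdijk \cite{BM}; see
\cite[Section 3]{Curi}).

The letter $P$ will range over \emph{truth values}, that is, subsets of $\{0\}$.
When used as a formula, $P$ means $0\in P$. We put $\top=\{0\}$ and
$\bot=\emptyset$. Substituting $t\cap\{0\}$ for $P$, we see that GUP also holds
with $\forall P$ in place of $\forall t$, and this is the only form we need.

For $I=\{0,1\}$ it gives, for any formulas $A$ and $B$,
\begin{equation}\label{split}
(\forall P)\,\big(A(P)\vee B(P)\big)\ \to\ A(\top)\vee B(\bot).
\end{equation}
For GUP turns the antecedent into a single $k\in\{0,1\}$ such that
$(k=0\ \&\ A(P))\vee(k=1\ \&\ B(P))$ holds for all $P$. If $k=0$ take $P=\top$,
and if $k=1$ take $P=\bot$. This observation is standard: it is a weak form of
the \emph{Unzerlegbarkeit} principle of realizability models (see \cite{BM} and
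\cite[Lemma 2.2]{Bauer}).

\section{{\normalsize Boolean and De Morgan formal spaces}}\label{main}

For a truth value $P$ let $S_P\equiv\{x\in S:P\}$, so that $S_\top=S$ and
$S_\bot=\emptyset$. Subsets of this kind are a familiar device; compare
\cite[Section 4]{Curi} and \cite[Lemma 1.1]{CuriSC}.

\begin{thm}[GUP]\label{trivial}
Every set-presented De Morgan formal space is trivial.
\end{thm}

\proof Let $a\in S$. As $S$ is De Morgan, $a\cov S_P^*\cup S_P^{**}$ for all $P$.
The set-presentation therefore gives
\[(\forall P)(\exists i\in I(a))\ \ C(a,i)\subseteq S_P^*\cup S_P^{**},\]
and by GUP one $i$ serves for all $P$. Let $x\in C(a,i)$. Then
\[(\forall P)\ \big(x\in S_P^*\ \vee\ x\in S_P^{**}\big),\]
so $x\in S^*$ or $x\in\emptyset^{**}$ by (\ref{split}). In both cases $x$ is
null, by (\ref{null}). Thus $a\cov C(a,i)\cov\emptyset$.
\enproof

Both parts of Curi's theorem follow, the second without its decidability
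hypothesis.

\begin{cor}\label{indep}
No GUP-compatible setting proves of a formal space that it is non-trivial,
De Morgan and set-presented. In particular, none proves a non-trivial Boolean
formal space to be set-presented.
\end{cor}

\proof Otherwise, by Theorem \ref{trivial}, the setting with GUP added would
prove both $S\cov\emptyset$ and its negation.
\enproof

Call $S$ \emph{compact} if, whenever $S\cov U$, there is a finitely enumerable
$u\subseteq U$ with $S\cov u$. The same argument gives Curi's theorem on compact
spaces \cite[Theorem 4.10]{Curi}, from which he deduces that Gleason covers of
non-trivial compact regular spaces cannot be constructed in these settings.

\begin{thm}[GUP]\label{compact}
Every compact De Morgan formal space is trivial. Hence no GUP-compatible setting
proves a non-trivial De Morgan space to be compact.
\end{thm}

\proof For each $P$ there is a finite list $u$ of elements of $S$ with
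$S\cov u\subseteq S_P^*\cup S_P^{**}$. The finite lists form a set, so by GUP one
$u$ serves for all $P$. By (\ref{split}) and (\ref{null}) each $x\in u$ is null.
Thus $S\cov u\cov\emptyset$.
\enproof

\begin{remark}
The proof of \cite[Theorem 4.4]{Curi} also uses GUP twice, and its first use is
the one made above. The difference lies in the remaining steps, which are as
follows.
\begin{itemize}
\item[$1.$] A top element $1_S$ is adjoined to the base. That the new space is
again set-presented relies on Subset Collection in CZF, and on the axiom of
choice in CTT.
\item[$2.$] A lemma in two parts \cite[Lemma 4.1]{Curi} derives restricted
excluded middle, respectively the restricted De Morgan law, from the presence of
non-null elements in the relevant covers.
\item[$3.$] These laws are refuted by the second use of GUP. This is in essence
(\ref{split}), with $A(P)\equiv\neg P$ and $B(P)\equiv\neg\neg P$.
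\item[$4.$] The Boolean and the De Morgan case are each concluded by
contradiction. In the latter one obtains only $\neg\neg(x\cov\emptyset)$ for
$x\in C(1_S,i)$, and decidability is assumed in order to remove the double
negation.
\end{itemize}
We keep only the two-line argument behind step 3, and apply it to
$A(P)\equiv x\in S_P^*$ and $B(P)\equiv x\in S_P^{**}$. This yields
$x\cov\emptyset$ itself, so steps 1, 2 and 4 are not needed.
\end{remark}

\section*{{\normalsize Conclusion}}

Under GUP, if a basic open of a set-presented space is covered by $U_P\cup V_P$
for every truth value $P$, then it is covered by $U_\top\cup V_\bot$: this is
what the proof of Theorem \ref{trivial} shows. In a De Morgan space the whole
space has such a family of covers in which $U_\top$ and $V_\bot$ consist of null
elements. This one fact accounts for both the Boolean and the De Morgan case of
Curi's theorem.

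\section*{{\normalsize Appendix: The proof in type theory}}

In CTT, $P$ ranges over the type $PROP$ of propositions, and $\top,\bot$ are the
true and the false proposition. Subsets of $S$ are propositional functions on
$S$, two of them being equal when they have the same elements, and $S_P$ is the
constant function with value $P$.

The type-theoretic GUP \cite[Appendix]{Curi} concerns a set $I$ and propositions
$R(P,i)$, for $P:PROP$ and $i\in I$. From a map $F$ from $PROP$ to $I$, together
with proofs of $R(P,F(P))$ for all $P$, it produces an element $i\in I$ and
proofs of $R(P,i)$ for all $P$. A proof of $(\exists i\in I)R(P,i)$ depending on
$P$ supplies both data through its two projections.

Theorem \ref{trivial} applies this principle to
\[C(a,i)\subseteq S_P^*\cup S_P^{**}\qquad\mbox{and to}\qquad
(k=0\ \&\ x\in S_P^*)\vee(k=1\ \&\ x\in S_P^{**}),\]
and Theorem \ref{compact} applies it to the second of these and to
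$S\cov u\ \&\ u\subseteq S_P^*\cup S_P^{**}$. All three are propositions, since
$\cov$ takes values in $PROP$ and their quantifiers range over sets. The proof of
(\ref{split}) uses $0\neq1$, which CTT proves by means of its universe. With
$\forall P$ read as dependence on a variable of type $PROP$, the proofs of
Section \ref{main} are therefore valid in CTT as written.

{\small
\begin{thebibliography}{99}

\bibitem{Aczel}
P. Aczel, Aspects of general topology in constructive set theory,
Ann. Pure Appl. Logic \textbf{137}, 3--29 (2006).

\bibitem{AR}
P. Aczel and M. Rathjen, Notes on Constructive Set Theory,
Mittag-Leffler Technical Report No. 40, 2000/2001.

\bibitem{Bauer}
A. Bauer, On the failure of fixed-point theorems for chain-complete lattices in
the effective topos, arXiv:0911.0068 (2009).

\bibitem{BM}
B. van den Berg and I. Moerdijk, Aspects of predicative algebraic set theory II:
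realizability, Theor. Comp. Science \textbf{412}, 1916--1940 (2011).
arXiv:0801.2305.

\bibitem{CSSV}
T. Coquand, G. Sambin, J. Smith and S. Valentini, Inductively generated formal
topologies, Ann. Pure Appl. Logic \textbf{124}, 71--106 (2003).

\bibitem{Curi}
G. Curi, On some peculiar aspects of the constructive theory of point-free
spaces, Math. Log. Quart. \textbf{56} 4 (2010). Statements are numbered as in
arXiv:0907.4134.

\bibitem{CuriSC}
G. Curi, On the existence of Stone-\v{C}ech compactification,
J. Symb. Log. \textbf{75} 4, 1137--1146 (2010). arXiv:0906.5146.

\bibitem{Gambino}
N. Gambino, Heyting-valued interpretations for Constructive Set Theory,
Ann. Pure Appl. Logic \textbf{137}, 164--188 (2006).

\bibitem{Grayson}
R. J. Grayson, Forcing in intuitionistic systems without power-set,
J. Symb. Log. \textbf{48}, 670--682 (1983).

\bibitem{NPS}
B. Nordstr\"om, K. Petersson and J. Smith, Programming in Martin-L\"of's Type
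Theory (Clarendon Press, Oxford, 1990).

\bibitem{TvD}
A. S. Troelstra and D. van Dalen, Constructivism in Mathematics, Volumes I, II
(North-Holland, Amsterdam, 1988).

\end{thebibliography}
}
\end{document}
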